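# A Polynomial-Time Anneal for Multiple Target Data Association on an Adiabatic Quantum Computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCormick, Osborn, Angle and Streit [1] implemented multiple target data association on a D-Wave machine and found that performance degrades as the problem grows. The present paper shows that an obstacle remains on an ideal machine, and removes it. With one qubit per assignment, a convoy of $N$ targets can produce an energy gap smaller than $N^{-N/4}$. When each assignment is represented by a register of qubits, the usual linear anneal provably solves every single scan problem in time polynomial in the problem size and the inverse cost margin. For bounded gates and fixed accuracy per constraint, neither the register length nor the gap bound depends on the number of targets. The proof rests on a new gap inequality for transverse field Ising models that allows arbitrarily large antiferromagnetic eigenvalues. It applies to any convex quadratic cost. The results are theoretical, and no speedup over classical assignment algorithms is claimed.

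**Table of Contents**

1. Introduction
2. Data Association and Tracking
3. Adiabatic Solution of MTDA
4. Results — One Qubit per Assignment
5. Results — General MTDA Problem
6. Hybrid Quantum-Classical Computation
7. Concluding Remarks

Appendix. Worldlines and the Energy Gap

## 1. Introduction

Adiabatic quantum computation (AQC) finds the ground state of an Ising model, provided the anneal is slow enough. What counts as slow enough is seldom known. This paper takes up the question for the multi-target data association (MTDA) problem. Ref. [2] cast Morefield's integer program [3] as an Ising model, and Ref. [1] validated the model on small scenes. Later work added diabatic sampling [4], tuned penalties [5], reverse annealing [6] and gate-based implementations [7], and related matching problems were tested in [8]. None of these studies appears to give a worst-case bound on the anneal time. A recent analysis of one-hot penalties [9] bounds the gap from above only.

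The idea pursued here is that the MTDA penalty function is convex, and that an annealer can exploit convexity if each variable is stored as the mean of many qubits. This Hamming weight encoding is taken from [10]. It resembles nested annealing [11], but has no ferromagnetic term tying the copies together. Gap bounds for convex costs are known in the continuum [12] and for a *single* Hamming weight [13], [14]. Association requires many coupled weights, and multivariate discrete log-concavity is a recognized difficulty [14]. The size-independent gap of [15] concerns Lee–Yang Hamiltonians, whereas the MTDA penalty is a frustrated antiferromagnet with fields of either sign.

The proof given here adapts a classical method. The Bochner technique [16], combined with an estimate for two spins, has recently produced spectral criteria for Glauber dynamics [17]; see also [18]. In the present paper the two spins are replaced by two whole imaginary time trajectories, and the estimate must be uniform in their length.

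Section 2 states the association problem. Section 3 defines the Hamiltonian and states the gap inequality. Section 4 shows that the encoding of [1] can require superexponential time to anneal adiabatically. Section 5 contains the main result, a polynomial anneal time for all scenes. Section 6 discusses ties and multiple scans, and Section 7 gives concluding remarks. The gap inequality is proved in the Appendix.

## 2. Data Association and Tracking

### Hard Data Association

Consider one scan with $N$ targets and $M$ measurements. The binary association matrix has an entry for each target-measurement pair, each missed detection and each false alarm. In the one-dimensional model of [1], a missed detection costs $-\log(1-p_d)$ and a false alarm costs $\log(|\mathrm{FoV}|/\lambda)$. A pair with innovation $d$ and innovation variance $S$ costs
$$-\log p_d+\tfrac12\log(2\pi S)+d^2/(2S). \tag{1}$$

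A *gate* is the set of entries that are retained, possibly all of them. Collect the $n$ retained entries in a vector $x$ and their costs in $\gamma$. Then MTDA is the integer linear program (ILP)
$$\min\ \gamma^Tx\quad\text{subject to}\quad Ax=\mathbf 1,\quad x\in\{0,1\}^n. \tag{2}$$
The zero-one matrix $A$ has $m=N+M$ rows, one for each target and each measurement.

More generally, let $A$ be any $m\times n$ zero-one matrix with between $1$ and $K$ ones per column and at most $D$ ones per row, so that $n\le mD$. One scan has $K=2$. Morefield's program for $K-1$ scans, whose columns are candidate tracks, also has this form. Assume that the polytope
$$\mathcal P=\{x\in[0,1]^n: Ax=\mathbf 1\}$$
is nonempty, and let $\mathrm{OPT}$ be the minimum of $\gamma^Tx$ on it. For one scan, the vertices of $\mathcal P$ are the feasible associations (see Section 6).

### Repairing Constraint Violations

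A number $h\ge1$ is a *repair constant* if each $x\in[0,1]^n$ can be assigned a point $x'\in\mathcal P$ with
$$\|x-x'\|_1\le h\,\|Ax-\mathbf 1\|_1. \tag{3}$$

When the missed detection and false alarm entries are all retained, every row has its own slack variable, and $h=K+2$ works. To see this, visit the rows in turn. Whenever the non-slack variables of a row sum to more than one, scale them down to sum to one. The total decrease is at most $\|Ax-\mathbf 1\|_1$. Then reset the slack variables to restore equality, which changes them by at most $(K+1)\|Ax-\mathbf 1\|_1$ in total.

## 3. Adiabatic Solution of MTDA

### Qubits and Assignments

The penalized cost, with weight $g>0$, is
$$f(x)=\gamma^Tx+\frac g2\,|Ax-\mathbf 1|^2, \tag{4}$$
where $|\cdot|$ is the Euclidean norm. Give variable $e$ a register of $L$ qubits, for $N_s=nL$ qubits in all, and read it as
$$\hat x_e=\frac1L\sum_{a\in\text{register }e}\frac{1+\sigma_3^a}{2}.$$
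The initial and final Hamiltonians are
$$H_B=-\sum_a\sigma_1^a,\qquad H_P=\frac L\Lambda\, f(\hat x),$$
where $\Lambda\ge1$ scales the coefficients into the machine's range. Thus $H_P$ is an ordinary Ising Hamiltonian. Given $g$, $L$ and $\Lambda$, its couplers depend only on the gate, and the costs enter only through the linear term.

For $L=1$ this is the Hamiltonian of [1], up to scale and an additive constant, with both constraint coefficients equal to $g/4$. (Equal coefficients make the constraint terms a squared violation. The hardware runs in [1] used unequal ones.)

### Quantum Adiabatics

The system starts in the ground state of $H_B$ and evolves, with $\hbar=1$ and $s=t/t_f$, under
$$H(s)=(1-s)H_B+sH_P=\frac s\Lambda H_\omega, \tag{5}$$
where
$$H_\omega=Lf(\hat x)-\omega\sum_a\sigma_1^a,\qquad \omega=\frac{\Lambda(1-s)}{s}.$$
A *shot* is a measurement of all $\sigma_3^a$ at $s=1$.

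The following case of the adiabatic theorem [19, Theorem 3] is used. Suppose the ground state is simple, with gap at least $G(s)>0$ on $[s_0,s_1]$, and the system is in the ground state at $s_0$. Then its trace distance from the ground state at $s_1$ is at most
$$\frac1{t_f}\left[\frac{\|H'\|}{G(s_0)^2}+\frac{\|H'\|}{G(s_1)^2}+7\int_{s_0}^{s_1}\frac{\|H'\|^2}{G(s)^3}\,ds\right], \tag{6}$$
where $H'=H_P-H_B$.

### The Energy Gap

**Theorem 1.** *Let $Q$ be real and symmetric with zero diagonal, let $q$ be any real vector, and let*
$$H=-\omega\sum_a\sigma_1^a+\sum_{a<b}Q_{ab}\sigma_3^a\sigma_3^b+\sum_aq_a\sigma_3^a .$$
*Suppose that $Q\succeq-\kappa I$, that $\sum_bQ_{ab}^2\le\rho^2$ for every $a$, and that $\max|Q_{ab}|<\omega/16$. Then*
$$\operatorname{gap}(H)^2\ \ge\ 4\left(\omega^2-\kappa\omega-28\rho^2\right). \tag{7}$$

The number of qubits, the fields and the largest eigenvalue of $Q$ do not appear in Eqn. (7). The last omission is essential, because lengthening the registers does not shrink the large positive eigenvalues of the penalty.

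The coefficient of $\kappa$ cannot be improved. Two qubits with coupling $\kappa$ and no fields have gap $\sqrt{4\omega^2+\kappa^2}-\kappa$, whose square is $4(\omega^2-\kappa\omega)+O(\kappa^2)$.

**Corollary.** *Let $f$ be any convex quadratic function of any number of registers, and suppose each row of its Hessian has Euclidean norm at most $\varrho$. If $L\ge\max\{5,\,4\varrho^2/\omega^2\}$, then $\operatorname{gap}(H_\omega)\ge\omega$ on the full Hilbert space.*

*Proof.* Let $\Phi$ be the Hessian. Distinct qubits in registers $e$ and $e'$ have coupling $\Phi_{ee'}/(4L)$. Hence $Q$ is the positive semidefinite matrix $\Phi\otimes\mathbf 1\mathbf 1^T/(4L)$ with its diagonal removed. Take $\kappa=\varrho/(4L)$ and $\rho^2=\varrho^2/(16L)$. Then
$$\max|Q_{ab}|\le\kappa\le\frac{\omega}{8\sqrt L}<\frac{\omega}{16},\qquad 28\rho^2\le\frac{7\omega^2}{16}.$$
Eqn. (7) gives a squared gap of at least $2\omega^2$. ∎

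## 4. Results — One Qubit per Assignment

The failure of $L=1$ is a perturbative crossing of the kind identified in [20], [21]. It occurs in a simple tracking scene.

### A Convoy

Fix an integer $j\ge1$ and put $\Delta=N^{-6j-18}$. Choose $p_d$ and $\lambda$ so that a missed detection and a false alarm each cost $1$. Choose $S$ so that Eqn. (1) equals $d^2/(2S)-1$.

Place predicted target positions $t_i$ and measurements $y_i$ on a line in the order $t_1,y_1,\ldots,t_N,y_N$. Space them so that each pair $(t_{i+1},y_i)$ costs $0$ and each pair $(t_i,y_i)$ costs $(2-\Delta)/N$. Every other pair spans at least three spacings and costs at least $8$. All costs lie between $0$ and $O(N^2)$.

Two hypotheses compete. Hypothesis $x^A$ uses the pairs $(t_i,y_i)$ and costs $2-\Delta$. Hypothesis $x^B$ uses the pairs $(t_{i+1},y_i)$, declares $t_1$ missed and $y_N$ clutter, and costs $2$. Their Hamming distance is $2N+1$.

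Any other feasible association uses a distant pair, or at least four slack entries, or two slack entries together with some pair $(t_i,y_i)$. It therefore costs at least $2+1/N$.

**Theorem 2.** *Let $L=1$, let $N$ be large, and suppose that either*

*(a) the gate is any set containing the entries of $x^A$ and $x^B$, and $6\le g\le N^j$; or*

*(b) the gate consists of just those entries, and $6\le g\le2^N$.*

*Then there is an $s_0<1$ with the following property. Every anneal with $t_f\le N^N$ that is in the ground state at $s_0$ returns the wrong hypothesis $x^B$ with probability $1-o(1)$. Moreover, the minimum gap of $H(s)$ is less than $N^{-N/4}$.*

### Proof of Theorem 2

Infeasible strings have $f\ge g/2\ge3$. Hence every string other than $x^A$ and $x^B$ has $f\ge2+\delta$. Here $\delta=1/N$ in case (a). In case (b), where only $x^A$ and $x^B$ are feasible, $\delta=g/6$.

Let $s_0$ correspond to $\omega_0=N^{-2j-9}$ in case (a), and to $\omega_0=gN^{-4}$ in case (b). Then $\eta=n\omega_0/\delta$ is $O(N^{-2j-6})$ and $O(N^{-3})$, respectively.

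*Local states.* For $y\in\{x^A,x^B\}$, compress $H_\omega$ to the Hamming ball of radius $N$ about $y$. Let $\varphi_y$ be its positive unit ground state, with energy $E_y\le f(y)\le2$. For $\omega\le\omega_0$ the perturbation has norm at most $\eta\delta$. Standard perturbation theory [22] gives $\|\partial_\omega\varphi_y\|=O(n/\delta)$ and
$$E_y=f(y)-\omega^2\sum_e\frac1{f(y^e)-f(y)}+O(\delta\eta^3), \tag{8}$$
where $y^e$ is $y$ with bit $e$ flipped.

Let $b_i$ be the norm of the part of $\varphi_y$ at distance at least $i$ from $y$. The eigenvalue equation gives $\delta b_i\le n\omega b_{i-1}$ for $1\le i\le N$, so $b_N\le\eta^N$. Only the outermost layer couples to the exterior of the ball. Therefore
$$\|(H_\omega-E_y)\varphi_y\|\le\delta\eta^{N+1}\le N^{-2N}. \tag{9}$$

*The crossing.* Let $k_e\in\{1,2\}$ be the number of constraints containing $e$. The denominator in Eqn. (8) is $k_eg/2+\gamma_e$ if $y_e=0$, and $k_eg/2-\gamma_e$ if $y_e=1$. Apart from a term common to both hypotheses, the sum is thus
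$$\sum_{e:\,y_e=1}\frac{2\gamma_e}{k_e^2g^2/4-\gamma_e^2}.$$
This is at least $16/g^2$ for $x^B$ and at most $5/g^2$ for $x^A$. At $\omega_0$, consequently,
$$E_A-E_B\ge11\,\omega_0^2/g^2-\Delta-|R_A-R_B|, \tag{10}$$
where $R_A$ and $R_B$ are the remainders in Eqn. (8). In case (a), $\omega_0^2/g^2\ge\Delta$ and the remainders are $O(\Delta/N)$.

In case (b), $\omega_0^2/g^2=N^{-8}$, and it suffices to show that $R_A-R_B=O(\eta^3)$. This is immediate for $g<200$. Otherwise, multiply the costs by a complex number $\theta$. Since $\|\gamma\|_1\le4$, the perturbed eigenvalue is analytic and $O(g)$ for $|\theta|\le g/100$ and $|\omega|\le g/(100n)$. Cauchy's estimate in $\omega$ gives $R_A(\theta)=O(g\eta^3)$ on this disc.

Each constraint now has exactly two variables. The map $x\mapsto\mathbf 1-x$ therefore preserves the penalty, exchanges the hypotheses, and negates the cost up to a constant. Thus $R_B(\theta)=R_A(-\theta)$. Cauchy's estimate in $\theta$ gives $R_A(1)-R_A(-1)=O(\eta^3)$, as required.

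In both cases $E_A-E_B\ge\Delta$ at $\omega_0$. The third eigenvalue of $H_{\omega_0}$ is at least $2+\delta/2$. By Eqn. (9), the lowest two lie within $N^{-2N}$ of $E_B$ and $E_A$, and the ground state is within $o(1)$ of $\varphi_B$.

*The end of the anneal.* Compare the evolving state with $\varphi_B(\omega)$ times its dynamical phase. Since $s/\Lambda\le1$, Duhamel's formula and Eqn. (9) bound their final distance by
$$o(1)+\int_0^{\omega_0}\|\partial_\omega\varphi_B\|\,d\omega+t_fN^{-2N}=o(1).$$
At $\omega=0$ the state $\varphi_B$ is $|x^B\rangle$, which proves the first claim.

If the gap were at least $N^{-N/4}$ throughout, then Eqn. (6), with $t_f=N^N$ and $\|H'\|\le2^NN^{O(1)}$, would force the outcome $x^A$. This contradiction proves the second claim. ∎

Theorem 2 concerns adiabatic operation. It does not exclude a fortunate outcome from a run that has already left the ground state by $s_0$.

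## 5. Results — General MTDA Problem

Measure costs in units of the largest magnitude, so that $|\gamma_e|\le1$. Define the *loss* of a shot $x$ by
$$\ell(x)=(\gamma^Tx'-\mathrm{OPT})+\|x-x'\|_1, \tag{11}$$
with $x'$ as in Eqn. (3). Both terms are nonnegative. A small loss means that the shot is close to a feasible point of nearly optimal cost.

**Theorem 3.** *Let the ILP have repair constant $h$, and let $0<\varepsilon\le1$. Put*
$$g=\frac{64h^2}{\varepsilon},\quad \omega_*=\frac{\varepsilon}{64D},\quad R=\frac{gK}{\omega_*},\quad L=\lceil4DR^2\rceil,\quad \Lambda=gKD.$$

*(i) All fields and couplers of $H_P$ lie in $[-1,1]$. The gap of $H(s)$ is at least $1-s$ for $0\le s\le s_*=DR/(DR+1)$.*

*(ii) If $t_f\ge96N_s^2(DR+1)^2$, then one shot satisfies $\ell(\hat x)<\varepsilon m$ with probability at least $3/4$.*

*(iii) Suppose the best vertex $x^*$ of $\mathcal P$ is binary and every other vertex costs at least $\Delta$ more, where $0<\Delta\le1$. Take $\varepsilon=\Delta/(2m)$ and $t_f$ as in (ii). Then a majority vote within each register returns $x^*$ with probability at least $3/4$.*

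### Proof of Theorem 3

*The gap.* The Hessian of $f$ is $gA^TA$. The entries of $A^TA$ are at most $K$, and its row sums are at most $KD$. Thus the Corollary applies with $\varrho^2=g^2K^2D$ for all $\omega\ge\omega_*$, which is the range $s\le s_*$. By Eqn. (5), the gap of $H(s)$ is at least $s\omega/\Lambda=1-s$.

The couplers of $Lf(\hat x)$ are at most $gK/(4L)$. Its fields are the components of $\frac12\nabla f(\frac12\mathbf 1)$, which have magnitude at most $\frac12+gKD/4$. Both bounds are below $\Lambda$, which proves (i).

*Up to $s_*$.* On the cube, $|f|\le n+gKDn/2\le\Lambda n$. Hence $\|H'\|\le2N_s$. Since $1-s_*=1/(DR+1)$, Eqn. (6) bounds the trace distance from the ground state at $s_*$ by
$$\frac{(4N_s+14N_s^2)(DR+1)^2}{t_f}\le\frac3{16}. \tag{12}$$

*After $s_*$.* No gap is needed in the rest of the anneal. Suppose for the moment that the state at $s_*$ is exactly the ground state. Define
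$$W=\sum_a(1-\sigma_1^a)\succeq0,\qquad \widetilde H_\omega=Lf(\hat x)+\omega W.$$
At each instant $\widetilde H_\omega$ commutes with $H(s)$. Therefore
$$\frac{d}{ds}\langle\widetilde H_\omega\rangle=\frac{d\omega}{ds}\,\langle W\rangle\le0.$$
At $s=1$ the field $\omega$ vanishes. It follows that $L\,\mathbb Ef(\hat x)$ is at most the lowest eigenvalue of $\widetilde H_{\omega_*}$.

To bound this eigenvalue, let $x^*$ minimize the cost on $\mathcal P$. Take the product state with nonnegative amplitudes in which each qubit of register $e$ reads one with probability $x_e^*$. In this state $\langle W\rangle\le nL$. The registers are independent, with means $x_e^*$ and variances at most $1/(4L)$. Hence
$$\mathbb Ef(\hat x)\le\mathrm{OPT}+\frac{gKn}{8L}+\omega_*n\le\mathrm{OPT}+2\omega_*n\le\mathrm{OPT}+\frac{\varepsilon m}{32}. \tag{13}$$

*From energy to loss.* Apply Eqn. (3), and then apply $2h|u|\le gu^2/2+2h^2/g$ to each constraint violation $u$. For every $x$ in the cube,
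$$\ell(x)\le\gamma^Tx-\mathrm{OPT}+2h\|Ax-\mathbf 1\|_1\le f(x)-\mathrm{OPT}+\frac{\varepsilon m}{32}.$$
With Eqn. (13), this gives $\mathbb E\ell\le\varepsilon m/16$. By Markov's inequality, $\ell\ge\varepsilon m$ has probability at most $1/16$. Unitary evolution preserves trace distance, so Eqn. (12) adds at most $3/16$ for the true state. This proves (ii).

*Exact recovery.* Write $x'$ as a convex combination of vertices. The total weight on vertices other than $x^*$ is at most $(\gamma^Tx'-\mathrm{OPT})/\Delta$. Therefore
$$\|x-x^*\|_\infty\le\ell(x)/\Delta.$$
On the event in (ii) the right side is less than $1/2$, which proves (iii). ∎

### Larger MTDA Systems

For one scan with all slack entries retained, $K=2$ and $h=4$. Theorem 3 then gives
$$L=O(D^3/\varepsilon^4),\qquad \min_{s\le s_*}\operatorname{gap}H(s)=\Omega(\varepsilon^2/D^2),\qquad t_f=O(n^2D^{10}/\varepsilon^{12}).$$
At fixed gate size $D$ and accuracy $\varepsilon$, the qubit count is linear in the size of the scene. The gap bound does not decrease as targets are added. With $\varepsilon=\Delta/(2m)$, every scene with a unique best association is solved exactly with resources polynomial in $N$, $M$ and $1/\Delta$, whether or not it is gated.

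In particular, the ungated convoy is solved in polynomial time. So is the convoy with the gate of Theorem 2(b). There the constraints form a chain, and propagating the first variable along it gives $h=2N+1$. The resulting weight $g$ is polynomial in $N$, so it lies in the range covered by Theorem 2(b). On this scene the gate, the penalty and the form of the schedule can be kept the same, and the register length alone separates failure from success.

## 6. Hybrid Quantum-Classical Computation

A majority vote is not enough when several associations tie, but a short classical step completes the calculation. For one scan, each constraint that contains a fractional entry of $x'$ contains at least two. The fractional entries therefore contain an even cycle, or a path with slack entries at both ends. Alternately raise and lower the entries along it, in the direction that does not increase the cost, until one becomes binary.

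After at most $n$ such steps the result is a feasible association. This also shows that the vertices of $\mathcal P$ are binary. On the event in Theorem 3(ii), the association costs less than $\mathrm{OPT}+\varepsilon m$. If all costs are multiples of $\Delta$ and $\varepsilon\le\Delta/m$, it is optimal, with or without ties. Keeping the best of $n_s$ shots lowers the failure probability to $4^{-n_s}$.

For multiple scans, Theorem 3 applies with $h=K+2$ and solves the linear relaxation of Morefield's program. It returns the exact multi-scan association whenever the relaxation has a unique optimum and that optimum is binary. The resources are polynomial in the size of the program and in the inverse margin to the next vertex. The number of candidate tracks is not reduced, and no exact association is promised when the optimum is fractional.

## 7. Concluding Remarks

The Ising model studied in [1] can have a superexponentially small gap on a single scan. Replacing each qubit by a register gives a model that the same driver and linear schedule solve in polynomial time. The reason is Theorem 1: weak individual couplers forming a convex penalty cannot close the gap, however large their collective strength.

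The guarantee is for a closed system with exact coefficients and all the required couplers. Minor embedding, thermal noise and control errors are not treated. The constants and exponents have not been optimized and are far beyond current hardware, and the Hungarian method remains much faster. The shortest register that suffices, and whether the gap survives embedding in a sparse architecture, remain open.

## Appendix. Worldlines and the Energy Gap

This appendix proves Theorem 1. The Hamiltonian is represented by a classical measure on imaginary time trajectories, or worldlines. A Poincaré inequality is proved for the resampling of whole worldlines, a dynamics studied for ferromagnets in [23], [24]. It is then converted into an energy gap. The auxiliary Gaussian field in Lemma 2 is used in the manner of [25].

A tilde denotes subtraction of the mean, and $|\cdot|_F$ is the Frobenius norm.

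### One Worldline

Fix a time step $\tau>0$ and a length $d\ge2$. Put $r=e^{-2\tau\omega}$ and $\xi=(1+r)/(1-r)$. A *worldline law* is a distribution on $z\in\{\pm1\}^d$ proportional to
$$\exp\Big(\sum_tb_tz_t\Big)\prod_{t<d}(1+rz_tz_{t+1}),$$
with arbitrary real $b_t$. Write $X=z/\sqrt\xi$. These laws are closed under exponential tilts and under $z\mapsto-z$, and $|X|$ is constant.

**Lemma 1.** *Under every worldline law:*

*(a) $\operatorname{Var}(\sum_tc_tz_t)\le\xi\sum_tc_t^2\operatorname{Var}z_t$ for all real $c_t$. In particular, $\operatorname{Cov}X\preceq I$.*

*(b) $(1-r^2)\operatorname{Var}z_t\le\mathbb E(z_t-z_{t+1})^2$ for $t<d$.*

*(c) $\operatorname{Var}(\tilde X^TB\tilde X)\le8|B|_F^2$ for every symmetric matrix $B$.*

*Proof.* Let $p_{\pm\pm}$ be the joint law of two adjacent spins, and put $\alpha=\sqrt{p_{++}p_{--}}$ and $\beta=\sqrt{p_{+-}p_{-+}}$. The fields cancel in the ratio, so $\alpha/\beta=\xi$. By Cauchy–Schwarz, the product of the two marginal probabilities of either spin is at least $(\alpha+\beta)^2$. The correlation coefficient therefore lies between $0$ and
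$$\frac{\alpha^2-\beta^2}{(\alpha+\beta)^2}=r.$$
The spins form a Markov chain, and every function of one spin is affine. Hence correlation coefficients multiply along the chain. With $C=\operatorname{Cov}z$ and $v_t=\sqrt{C_{tt}}$,
$$0\le C_{st}\le v_sv_t\,r^{|s-t|}.$$
Part (a) follows because $\sum_sr^{|s-t|}\le\xi$. Part (b) follows from
$$\operatorname{Var}(z_t-z_{t+1})\ge v_t^2+v_{t+1}^2-2rv_tv_{t+1}\ge(1-r^2)v_t^2.$$

For (c), label four times in nondecreasing order by $1,2,3,4$, and put $\mu_t=\mathbb Ez_t$. Condition on the middle two spins and use $\tilde z_t^2=C_{tt}-2\mu_t\tilde z_t$. This gives
$$\mathbb E\tilde z_1\tilde z_2\tilde z_3\tilde z_4=C_{12}C_{34}+4\mu_2\mu_3C_{14}.$$
Also $C_{13}C_{24}=C_{14}C_{23}$, so the fourth cumulant is $C_{14}(4\mu_2\mu_3-2C_{23})$. Since $|\mu_2\mu_3|+v_2v_3\le1$, its magnitude is at most $4r^i$, where $i$ is the span of the four times.

Regard the cumulant as a symmetric matrix indexed by pairs of times. For fixed $s$, at most $6i$ pairs $(u,u')$ give $\{s,u,u'\}$ span $i\ge1$. The absolute row sums are therefore at most
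$$4\Big(1+\sum_{i\ge1}6ir^i\Big)=\frac{4(1+4r+r^2)}{(1-r)^2}\le6\xi^2.$$
It follows that
$$\operatorname{Var}(\tilde z^TB\tilde z)\le2\operatorname{tr}(BCBC)+6\xi^2|B|_F^2\le8\xi^2|B|_F^2.\qquad∎$$

By Cauchy–Schwarz, Lemma 1 implies that every function $u$ of a worldline satisfies
$$|\operatorname{Cov}(u,X)|^2\le\operatorname{Var}u,\qquad \big|\mathbb E\,\tilde u\tilde X\tilde X^T\big|_F^2\le8\operatorname{Var}u. \tag{14}$$

### Two Worldlines

Let $(X,Y)$ have a law proportional to $\nu_1(X)\nu_2(Y)e^{-k\langle X,Y\rangle}$, where $\nu_1$ and $\nu_2$ are worldline laws. Let $\|\cdot\|$ be the $L^2$ norm. For a function $F(X,Y)$, define
$$P_1F=F-\mathbb E[F|Y],\qquad P_2F=F-\mathbb E[F|X],$$
$$V_1=\operatorname{Cov}(F,X|Y),\qquad V_2=\operatorname{Cov}(F,Y|X).$$

**Lemma 2.** *If $|k|\le1/16$, then*
$$\mathbb E[P_1F\,P_2F]\ge k\,\mathbb E\langle V_1,V_2\rangle-14k^2\big(\|P_1F\|^2+\|P_2F\|^2\big).$$

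*Proof.* The case $k=0$ is immediate, since $P_1$ and $P_2$ are then commuting projections. Replacing $Y$ by $-Y$ if necessary, assume $k>0$. Put $p=1/(1-2k)\le8/7$.

*Step 1: an auxiliary field.* Given $(X,Y)$, draw $\zeta\sim\mathcal N(\sqrt k(X-Y),I)$. Because $|X|$ and $|Y|$ are constant, the joint density is proportional to
$$\nu_1(X)\nu_2(Y)\exp\big(-|\zeta|^2/2+\sqrt k\langle\zeta,X-Y\rangle\big).$$
Given $\zeta$, the two worldlines are thus independent, and each has a worldline law. The marginal density $e^{-\mathcal U}$ of $\zeta$ satisfies
$$\nabla^2\mathcal U=I-k\operatorname{Cov}(X|\zeta)-k\operatorname{Cov}(Y|\zeta),$$
so $(1-2k)I\preceq\nabla^2\mathcal U\preceq I$. The Brascamp–Lieb inequality [12] then gives, for smooth $\Psi$,
$$\operatorname{Var}\Psi(\zeta)\le p\,\mathbb E|\nabla\Psi|^2. \tag{15}$$

Let $u(X)$ and $w(Y)$ have mean zero, and put $U=\mathbb E[u|\zeta]$ and $W=\mathbb E[w|\zeta]$. Then
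$$\nabla U=\sqrt k\operatorname{Cov}(u,X|\zeta),\qquad \nabla W=-\sqrt k\operatorname{Cov}(w,Y|\zeta).$$
The Hessians are $k$ times the corresponding third moments in Eqn. (14). Eqns. (14) and (15) give
$$\|\nabla U\|^2\le k\|u\|^2,\qquad \mathbb E|\nabla^2U|_F^2\le8k^2\|u\|^2,\qquad \|U\|^2\le pk\|u\|^2, \tag{16}$$
and likewise for $W$. Since $\mathbb Euw=\mathbb EUW$,
$$|\mathbb Euw|\le pk\|u\|\|w\|,\qquad \|\mathbb E[u|Y]\|\le pk\|u\|,\qquad \|\mathbb E[w|X]\|\le pk\|w\|. \tag{17}$$

*Step 2: the correlation to first order.* Put $\alpha=\mathbb E\nabla U$ and $\beta=\mathbb E\nabla W$. Integration by parts gives
$$\mathbb E\nabla\mathcal U=0,\qquad \mathbb E[U\nabla\mathcal U]=\alpha,\qquad \mathbb E[\nabla\mathcal U\nabla\mathcal U^T]=\mathbb E\nabla^2\mathcal U=:\mathcal M.$$
The orthogonal projection of $U$ onto the span of the components of $\nabla\mathcal U$ is therefore $\langle\mathcal M^{-1}\alpha,\nabla\mathcal U\rangle$. Call the remainder $U_\perp$. By Eqns. (15) and (16),
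$$\begin{aligned}\|U_\perp\|&\le\|U-\langle\alpha,\nabla\mathcal U\rangle\|\le\sqrt p\,\big(\|\nabla U-\alpha\|+2k|\alpha|\big)\\&\le\sqrt p\,\big(\sqrt{8p}\,k+2k^{3/2}\big)\|u\|\le4k\|u\|.\end{aligned}$$
The same bound holds for $W_\perp$. Now $\mathbb Euw=\alpha^T\mathcal M^{-1}\beta+\mathbb EU_\perp W_\perp$, and $\mathcal M^{-1}-I$ has norm at most $2pk$. Hence
$$|\mathbb Euw-\langle\alpha,\beta\rangle|\le19k^2\|u\|\|w\|. \tag{18}$$

Put $a=\operatorname{Cov}(u,X|Y)$ and $b=\operatorname{Cov}(w,Y|X)$. By Eqn. (14), $\|a\|\le\|u\|$ and $\|b\|\le\|w\|$. For a unit vector $e$, let $Z=\langle e,\tilde X\rangle$. Conditioning on $\zeta$ gives $\|Z\|^2\le1+pk\|Z\|^2$, so $\|Z\|^2\le14/13$. The law of total covariance gives
$$\langle e,\alpha\rangle/\sqrt k=\mathbb EuZ-\mathbb E\big[U\,\mathbb E[Z|\zeta]\big],$$
$$\langle e,\mathbb Ea\rangle=\mathbb EuZ-\mathbb E\big[\mathbb E[u|Y]\,\mathbb E[Z|Y]\big].$$
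By Eqns. (16) and (17), these differ by at most $(pk+p^2k^2)\|u\|\|Z\|\le2k\|u\|$. Thus $|\alpha/\sqrt k-\mathbb Ea|\le2k\|u\|$, and similarly $|\beta/\sqrt k+\mathbb Eb|\le2k\|w\|$.

Eqn. (17), applied to each component of $a$ and $b$, also gives
$$|\mathbb E\langle a,b\rangle-\langle\mathbb Ea,\mathbb Eb\rangle|\le2k\|u\|\|w\|.$$
Combining these bounds with Eqn. (18) yields
$$|\mathbb Euw+k\,\mathbb E\langle a,b\rangle|\le25k^2\|u\|\|w\|. \tag{19}$$

*Step 3: general functions.* By orthogonal projection, write
$$F=\mathbb EF+u(X)+w(Y)+F_0,\qquad \mathbb E[F_0|X]=\mathbb E[F_0|Y]=0,$$
with $u$ and $w$ of mean zero. Then $P_1F=u-\mathbb E[u|Y]+F_0$, and symmetrically for $P_2F$. Therefore
$$\begin{aligned}\mathbb E[P_1F\,P_2F]&=\|F_0\|^2-\mathbb Euw+\mathbb E\big[\mathbb E[u|Y]\,\mathbb E[w|X]\big]\\&\ge\|F_0\|^2+k\,\mathbb E\langle a,b\rangle-26k^2\|u\|\|w\|,\end{aligned}$$
by Eqn. (19), Eqn. (17) and $(pk)^3\le k^2$.

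By Eqn. (14), both $\|V_1-a\|$ and $\|V_2-b\|$ are at most $\|F_0\|$. It follows that
$$\begin{aligned}\mathbb E[P_1F\,P_2F]-k\,\mathbb E\langle V_1,V_2\rangle&\ge(1-k)\|F_0\|^2-k\|F_0\|(\|u\|+\|w\|)-26k^2\|u\|\|w\|\\&\ge-\big(13+\tfrac8{15}\big)k^2\big(\|u\|^2+\|w\|^2\big).\end{aligned}$$
Finally, Eqn. (17) gives $\|P_1F\|^2\ge\frac{195}{196}\|u\|^2$ and $\|P_2F\|^2\ge\frac{195}{196}\|w\|^2$. The lemma follows. ∎

### All Worldlines

Let $\mathcal V$ be the diagonal part of $H$. On sequences of spin configurations $z(1),\ldots,z(d)$, define the probability measure
$$\pi\ \propto\ \prod_{t\le d}e^{-\tau\mathcal V(z(t))}\prod_{t<d}\big\langle z(t)\big|e^{\tau\omega\sum_a\sigma_1^a}\big|z(t+1)\big\rangle .$$
This is a product of worldline laws, one per qubit, reweighted by
$$\exp\Big(-\chi\sum_{a<b}Q_{ab}\langle X_a,X_b\rangle\Big),\qquad \chi=\tau\xi.$$
As $\tau\to0$, $\chi\to1/\omega$. Take $\tau$ small enough that $\chi|Q_{ab}|\le1/16$ for all $a,b$.

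Let $P_aF$ be $F$ minus its conditional mean given all worldlines except $a$. Let $V_a$ be the corresponding conditional covariance of $F$ with $X_a$. By Eqn. (14), $\|V_a\|\le\|P_aF\|$. Put $\mathcal G=\sum_aP_a$. Apply Lemma 2 to each pair of worldlines, conditional on the rest:
$$\begin{aligned}\|\mathcal GF\|^2&\ge(1-28\chi^2\rho^2)\sum_a\|P_aF\|^2+\chi\sum_{a\ne b}Q_{ab}\,\mathbb E\langle V_a,V_b\rangle\\&\ge c_\tau\langle F,\mathcal GF\rangle,\end{aligned}$$
where $c_\tau=1-\chi\kappa-28\chi^2\rho^2$. The second line uses $Q\succeq-\kappa I$; note that $\kappa\ge0$ because $Q$ has zero trace.

The operator $\mathcal G$ is positive semidefinite, and its kernel consists of the constants. Its nonzero eigenvalues are thus at least $c_\tau$. For every $d$ and every $F$,
$$c_\tau\operatorname{Var}_\pi F\le\sum_a\|P_aF\|^2. \tag{20}$$

### Return to the Hamiltonian

The transfer matrix
$$T=e^{-\tau\mathcal V/2}\,e^{\tau\omega\sum_a\sigma_1^a}\,e^{-\tau\mathcal V/2}$$
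is positive definite and has positive entries. Let $\varphi_0>0$ and $\varphi_1$ be real orthonormal eigenvectors for its two largest eigenvalues $\lambda_0>\lambda_1$. Put $\theta=\lambda_1/\lambda_0$ and $\phi=\varphi_1/\varphi_0$. Since $T=I-\tau H+O(\tau^2)$,
$$\theta=1-\tau\operatorname{gap}(H)+O(\tau^2).$$
Also, $\varphi_0$ tends to the strictly positive ground state of $H$, so $\phi$ remains bounded as $\tau\to0$. The constants in these error terms may depend on $H$, which is fixed.

The Markov chain with transition probabilities $T(z,z')\varphi_0(z')/(\lambda_0\varphi_0(z))$ has stationary law $\varphi_0^2$. The function $\phi$ is an eigenfunction of this chain with eigenvalue $\theta$, mean zero and variance one.

The measure $\pi$ is the stationary chain reweighted by fixed positive functions of its first and last states. It is therefore a Markov chain whose transition probabilities are bounded below uniformly in $d$. Its covariances decay geometrically, and far from the ends its marginals converge to the stationary ones. For $F=\sum_t\phi(z(t))$, it follows that
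$$\lim_{d\to\infty}\frac1d\operatorname{Var}_\pi F=\frac{1+\theta}{1-\theta}. \tag{21}$$

The function $\phi$ is affine in spin $a$, with a slope $\partial_a\phi$ that does not depend on that spin. Given the other worldlines, $F$ is therefore affine in worldline $a$. Lemma 1(a) and (b), with $\xi/(1-r^2)=(1-r)^{-2}$, give
$$\sum_a\|P_aF\|^2\le\frac1{(1-r)^2}\sum_{t<d}\mathbb E\sum_a\big(\partial_a\phi(z(t))\big)^2\big(z_a(t)-z_a(t+1)\big)^2+C_\tau,$$
where $C_\tau$ accounts for the last time slice and does not depend on $d$.

If at most one spin flips in a step, the inner sum equals $(\phi(z(t))-\phi(z(t+1)))^2$. In the stationary chain, two or more spins flip with probability $O(\tau^2)$. The stationary mean of the inner sum is therefore $2(1-\theta)+O(\tau^2)$.

Divide Eqn. (20) by $d$, let $d\to\infty$, and use Eqn. (21):
$$c_\tau\,\frac{1+\theta}{1-\theta}\le\frac{2(1-\theta)+O(\tau^2)}{(1-r)^2}.$$
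Multiply by $(1-\theta)/2$ and let $\tau\to0$, using $1-r=2\tau\omega+O(\tau^2)$. The result is
$$1-\frac\kappa\omega-\frac{28\rho^2}{\omega^2}\le\frac{\operatorname{gap}(H)^2}{4\omega^2},$$
which is Eqn. (7). ∎
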